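\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oo{\mathcal{O}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\title{The Chevalley property for involutory Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Chevalley's theorem on the semisimplicity of tensor products does not extend to involutory complex Hopf algebras, even cosemisimple ones, and we determine exactly when it holds for the quantum groups $U_n^+$ and $O_n^+$. We also prove that it does extend to any Hopf algebra generated by finite-dimensional Kac algebras and coordinate algebras of virtually abelian algebraic groups. The proofs use free products, twisting by finite groups and harmonic inner products.
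\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra $A$ is said to have the Chevalley property \cite{mol,aeg} if the tensor product of two finite-dimensional semisimple $A$-modules is always semisimple. Equivalently, the coradical of the finite dual $A^\circ$ is a subalgebra. For a group algebra, this is the property that allows one to define the proreductive completion of the group. Over the complex numbers it holds in the following classical cases.

\begin{enumerate}
\item $A$ is cocommutative, for instance a group algebra or an enveloping algebra. This is Chevalley's theorem \cite{che}.
\item $A$ is commutative, since its finite-dimensional simple modules are then one-dimensional.
\item $A$ is finite-dimensional and involutory, i.e. $S^2=\id$, since $A$ is then semisimple \cite{lar}.
\end{enumerate}

All these Hopf algebras are involutory. The standard examples without the Chevalley property either live in positive characteristic \cite{mol,ser} or, like the small quantum groups and the Yangians \cite{cp}, have $S^2\neq\id$. Moreover, a closely related property of groups and Lie algebras does extend to all involutory Hopf algebras in characteristic zero: by a theorem of Linchenko \cite{lin}, the Jacobson radical of a finite-dimensional module algebra is stable under the action (see also \cite{lms}). This leads to the following question.

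\begin{question}\label{ques}
Does every involutory complex Hopf algebra have the Chevalley property? Is this true at least for the Hopf algebras of compact quantum groups of Kac type?
\end{question}

The second part asks whether Chevalley's theorem holds for the finite-dimensional, not necessarily unitary, representations of unimodular discrete quantum groups. We know of no printed source for the question, and of no earlier answer to either part.

We show here that both answers are negative. The Chevalley property fails for Wang's free quantum groups \cite{wa95,wa98}: for $\Oo(U_n^+)$ exactly when $n\geq 2$, for $\Oo(O_n^+)$ exactly when $n\geq 3$, and for $\Oo(S_n^+)$ when $n\geq 6$. In the positive direction, we extend Chevalley's theorem to all Hopf algebras generated by finite-dimensional Kac algebras and coordinate algebras of algebraic groups with abelian identity component. This class contains the cocommutative Hopf algebras, as well as all free products of finite quantum groups. The condition on the identity components is optimal: we obtain in this way a complete answer for free products of coordinate algebras of linear algebraic groups.

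The counterexamples come from a three-dimensional simple module $V$ over a free product, for which the symmetric tensors form a submodule of $V\otimes V$ with no complement. Hopf algebras respecting only one of the two classical summands of $V\otimes V$ go back to Manin \cite{man}, and their involutory and cosemisimple quotients are studied in \cite{cww}. To pass from free products to free quantum groups, we use the description of $\Oo(U_n^+)$ as a graded twisting of a free product, due to Bichon, Neshveyev and Yamashita \cite{bny}. We compare a Hopf algebra with its graded twistings through their common neutral component, as Bichon \cite{bi18} did for cohomological dimensions. The positive result adapts the method of harmonic metrics of Corlette \cite{cor} and Simpson \cite{sim}.

Section \ref{sec:free} introduces the free quantum groups and states the results. In Section \ref{sec:twist} we show that the Chevalley property is invariant under two kinds of twisting by finite groups. The basic counterexample is constructed in Section \ref{sec:counter}, and applied there to the free quantum groups. Section \ref{sec:positive} proves the extension of Chevalley's theorem.

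\medskip

\textbf{Notations and conventions.}
The base field is $\C$. Modules are left modules and are always finite-dimensional. Our reference for Hopf algebras is \cite{mon}, and we write $\Delta(a)=a_{(1)}\otimes a_{(2)}$. Products of linear forms on a Hopf algebra are convolution products, and a character is an algebra map to $\C$. The free product $A*B$ of two Hopf algebras carries the Hopf algebra structure that extends those of $A$ and $B$ \cite{wa95}. If $G$ is a linear algebraic group, $\Oo(G)$ is its coordinate algebra and $G^0$ is its identity component. A finite-dimensional Kac algebra is a finite-dimensional Hopf $*$-algebra which is a $C^*$-algebra. Such a Hopf algebra is involutory.

\section{Free quantum groups and main results}\label{sec:free}

Let $n\geq 1$. We consider the following three algebras \cite{wa95,wa98}.

$\bullet$ $\Oo(U_n^+)$ is generated by the entries of two $n\times n$ matrices $u$ and $v$, subject to $uv^t=v^tu=I_n=vu^t=u^tv$.

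$\bullet$ $\Oo(O_n^+)$ is the quotient of $\Oo(U_n^+)$ by the relation $u=v$.

$\bullet$ $\Oo(S_n^+)$ is generated by the entries of an $n\times n$ matrix $u$ in which each row and each column consists of orthogonal idempotents with sum $1$.

They are Hopf algebras, with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ and the same formula for $v$. They come from compact quantum groups of Kac type, so they are cosemisimple and involutory. We have $\Oo(U_1^+)=\C\Z$ and $\Oo(O_1^+)\simeq\C\Z_2\simeq\Oo(S_2^+)$. For $G=U,O,S$, block diagonal matrices give surjective Hopf algebra maps
\begin{equation}\label{eq:block}
\Oo(G_{n+m}^+)\longrightarrow \Oo(G_n^+)*\Oo(G_m^+)\longrightarrow \Oo(G_n^+).
\end{equation}

Our answer to Question \ref{ques} is as follows.

\begin{theorem}\label{thm:main}
Let $n\geq 1$.
\begin{enumerate}
\item $\Oo(U_n^+)$ has the Chevalley property if and only if $n=1$.
\item $\Oo(O_n^+)$ has the Chevalley property if and only if $n\leq 2$.
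\item $\Oo(S_n^+)$ has the Chevalley property if $n\leq 4$, and does not have it if $n\geq 6$.
\end{enumerate}
\end{theorem}

We have not been able to decide the case of $\Oo(S_5^+)$. The next statement is the announced extension of Chevalley's theorem.

\begin{theorem}\label{thm:positive}
Let $A$ be a Hopf algebra which is generated, as an algebra, by the images of a family of Hopf algebra maps $A_i\to A$. Assume that each $A_i$ is either a finite-dimensional Kac algebra, or of the form $\Oo(G)$ for a linear algebraic group $G$ with $G^0$ abelian. Then $A$ has the Chevalley property.
\end{theorem}

A cocommutative Hopf algebra over $\C$ is generated by its group-like and primitive elements \cite[Section 5.6]{mon}, that is, by images of $\Oo(\C^*)$ and of $\Oo(\C)$. So Theorem \ref{thm:positive} contains the classical theorem. Combined with our basic counterexample, it gives the following criterion.

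\begin{theorem}\label{thm:algebraic}
Let $G_1,\ldots,G_r$ be nontrivial linear algebraic groups, with $r\geq 2$. Then $\Oo(G_1)*\cdots*\Oo(G_r)$ has the Chevalley property if and only if all the groups $G_i^0$ are abelian.
\end{theorem}

We will use two elementary facts without further mention. The Chevalley property passes to quotient Hopf algebras, and a module $M$ over an algebra $A$ is semisimple if and only if the image of $A$ in $\End(M)$ is a semisimple algebra.

\section{Twisting and the Chevalley property}\label{sec:twist}

This section provides the operations that will carry a counterexample from one Hopf algebra to another.

\subsection{Cocentral maps}
Let $\Gamma$ be a finite group and let $p:A\to\C\Gamma$ be a surjective Hopf algebra map. Assume that $p$ is cocentral, meaning that $p(a_{(1)})\otimes a_{(2)}=p(a_{(2)})\otimes a_{(1)}$ for all $a\in A$. The subspaces
$$A_g=\{a\in A \mid p(a_{(1)})\otimes a_{(2)}=g\otimes a\},\qquad g\in\Gamma,$$
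form an algebra grading of $A$. Each $A_g$ is a subcoalgebra and $S(A_g)\subset A_{g^{-1}}$, so the neutral component $A_1$ is a Hopf subalgebra. We have $p(a)=\varepsilon(a)g$ for $a\in A_g$, hence we can choose $t_g\in A_g$ with $\varepsilon(t_g)=1$. Then
$$1=t_{g(1)}S(t_{g(2)})\in A_gA_{g^{-1}},$$
so the grading is strong. It follows that each $A_g$ is an invertible $A_1$-bimodule, and in particular is finitely generated projective on each side \cite{dad}.

The next lemma is the usual Clifford theory. For the averaging step in its Hopf algebraic form, see \cite[Section 4.1]{bi18}.

\begin{lemma}\label{lemm:clifford}
An $A$-module is semisimple if and only if its restriction to $A_1$ is semisimple. Every semisimple $A_1$-module embeds in the restriction of a semisimple $A$-module.
\end{lemma}

\begin{proof}
Let $V$ be an $A$-module which is semisimple over $A_1$, and let $Z\subset V$ be an $A$-submodule. Choose an $A_1$-linear projection $f:V\to Z$ and put
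$$f_g(v)=t_{g(1)}f\bigl(S(t_{g(2)})v\bigr).$$
Each $f_g$ is a projection onto $Z$. For $c\in A_h$, the inclusion $A_{(hg)^{-1}}\,c\,A_g\subset A_1$ gives
\begin{align*}
cf_g(v)&=t_{hg(1)}S(t_{hg(2)})\,c\,t_{g(1)}f\bigl(S(t_{g(2)})v\bigr)\\
&=t_{hg(1)}f\bigl(S(t_{hg(2)})\,c\,t_{g(1)}S(t_{g(2)})v\bigr)=f_{hg}(cv).
\end{align*}
Hence $|\Gamma|^{-1}\sum_g f_g$ is an $A$-linear projection onto $Z$, and $V$ is semisimple.

Now let $V_0$ be a semisimple $A_1$-module. The $A$-module $A\otimes_{A_1}V_0=\bigoplus_g A_g\otimes_{A_1}V_0$ is finite-dimensional and contains $V_0$. It is semisimple over $A_1$, because the functors $A_g\otimes_{A_1}-$ are equivalences, and so it is semisimple over $A$. Finally, a simple $A$-module is a quotient of $A\otimes_{A_1}V_0$ for any of its simple $A_1$-submodules $V_0$, and is therefore semisimple over $A_1$.
\end{proof}

\begin{proposition}\label{prop:cocentral}
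The Hopf algebra $A$ has the Chevalley property if and only if $A_1$ has it.
\end{proposition}

\begin{proof}
If $A_1$ has the property, then so does $A$, by the first assertion of Lemma \ref{lemm:clifford}. Assume that $A$ has it, and let $V_0$, $W_0$ be semisimple $A_1$-modules. Embed them in semisimple $A$-modules $V$, $W$. Then $V\otimes W$ is semisimple over $A$, hence over $A_1$, and so is its $A_1$-submodule $V_0\otimes W_0$.
\end{proof}

\begin{corollary}\label{cor:cyclic}
Let $B$ be a Hopf algebra and let $m\geq 2$. Then $B*\C\Z_m$ has the Chevalley property if and only if the free product $B^{*m}$ of $m$ copies of $B$ has it.
\end{corollary}

\begin{proof}
The universal properties identify $B*\C\Z_m$ with the crossed product $B^{*m}\rtimes\Z_m$, where $\Z_m$ permutes the copies cyclically. The projection onto $\C\Z_m$ is cocentral, with neutral component $B^{*m}$.
\end{proof}

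\subsection{Graded twisting}
Keep $p:A\to\C\Gamma$ as above, and suppose that $\Gamma$ acts on $A$ by Hopf algebra automorphisms preserving each $A_g$. The corresponding graded twisting of $A$ \cite{bny} is the Hopf subalgebra $\bigoplus_g A_g\otimes g$ of $A\rtimes\Gamma$. The map $a\otimes g\mapsto\varepsilon(a)g$ from this Hopf algebra onto $\C\Gamma$ is cocentral, and its neutral component is again $A_1$. Two applications of Proposition \ref{prop:cocentral} thus give the following result.

\begin{theorem}\label{thm:graded}
The Chevalley property is invariant under graded twisting by a finite group.
\end{theorem}

For $E\in{\rm GL}_n(\C)$, let $\mathcal B(E)$ be the Hopf algebra of Dubois-Violette and Launer \cite{dvl}, generated by the entries of an $n\times n$ matrix $a$ whose inverse is $E^{-1}a^tE$. It is proved in \cite{bny} (see also \cite[Section 4.3]{bi18}) that the universal cosovereign Hopf algebra of the matrix $E^tE^{-1}$ is a graded twisting of $\mathcal B(E)*\mathcal B(E)$ by $\Z_2$. When $E^t=\pm E$, this universal Hopf algebra is $\Oo(U_n^+)$. We have $\mathcal B(I_2)=\Oo(O_2^+)$, and $\mathcal B(E)=\Oo({\rm SL}_2(\C))$ when $E\in{\rm GL}_2(\C)$ is antisymmetric. Theorem \ref{thm:graded} therefore has the following consequence.

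\begin{corollary}\label{cor:three}
If one of the Hopf algebras
$$\Oo({\rm SL}_2(\C))*\Oo({\rm SL}_2(\C)),\qquad \Oo(U_2^+),\qquad \Oo(O_2^+)*\Oo(O_2^+)$$
has the Chevalley property, then all three have it.
\end{corollary}

\subsection{Cocycle twisting}
Let $\Gamma$ be a finite abelian group and let $\pi:A\to\C\Gamma$ be a Hopf algebra map, not assumed to be cocentral. The algebra $A$ is graded by $\Gamma\times\Gamma$, with
$$A_{g,h}=\{a\in A\mid \pi(a_{(1)})\otimes a_{(2)}\otimes\pi(a_{(3)})=g\otimes a\otimes h\},$$
and we have $\Delta(A_{g,h})\subset\sum_m A_{g,m}\otimes A_{m,h}$. Given a bicharacter $\sigma:\Gamma\times\Gamma\to\C^*$, the cocycle twist $A^\sigma$ \cite{doi} is the Hopf algebra with the coalgebra structure of $A$ and the product
$$a\cdot b=\sigma(g,g')\sigma(h,h')^{-1}ab,\qquad a\in A_{g,h},\ b\in A_{g',h'}.$$
Every $2$-cocycle on $\Gamma$ is cohomologous to a bicharacter, so nothing is lost by considering only bicharacters.

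\begin{lemma}\label{lemm:gradedmod}
Let $R$ be an algebra graded by a finite abelian group. A graded $R$-module $M$ is semisimple as an ungraded module if and only if each graded submodule has a graded complementary submodule.
\end{lemma}

\begin{proof}
The degree-preserving part of an $R$-linear projection onto a graded submodule is again such a projection, which proves one implication. For the converse, note that the image of $R$ in $\End(M)$ is a graded algebra. Its radical $J$ is stable under the action of the dual group, hence is graded. So we can write $M=JM\oplus M'$ for a submodule $M'$. Nakayama's lemma gives $M=M'$, and $J=0$.
\end{proof}

\begin{proposition}\label{prop:cocycle}
The Hopf algebra $A$ has the Chevalley property if and only if $A^\sigma$ has it.
\end{proposition}

\begin{proof}
For an $A$-module $V$, put $\widetilde V=V\otimes\C[\Gamma\times\Gamma]$. This space is graded by its second factor, whose standard basis we denote by $(e_{k,l})$. It is a graded $A^\sigma$-module for the action
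\begin{equation}\label{eq:tilde}
a\cdot(v\otimes e_{k,l})=\sigma(g,k)\sigma(h,l)^{-1}\,av\otimes e_{gk,hl},\qquad a\in A_{g,h}.
\end{equation}
Omitting the scalar in \eqref{eq:tilde}, we get a graded $A$-module with the same graded submodules. As an ungraded $A$-module, it is the direct sum of the twists of $V$ by the automorphisms of $A$ attached to the characters of $\Gamma\times\Gamma$. By Lemma \ref{lemm:gradedmod}, it follows that $\widetilde V$ is semisimple over $A^\sigma$ if and only if $V$ is semisimple over $A$.

Let $W$ be a second $A$-module, and consider the injective map
\begin{align*}
\widetilde{V\otimes W}&\longrightarrow \widetilde V\otimes\widetilde W\\
v\otimes w\otimes e_{k,l}&\longmapsto\sum_{j\in\Gamma}(v\otimes e_{k,j})\otimes(w\otimes e_{j,l}).
\end{align*}
An element of $A_{g,m}\otimes A_{m,h}$ acts on the term of index $j$ with the scalar
$$\sigma(g,k)\sigma(m,j)^{-1}\sigma(m,j)\sigma(h,l)^{-1}=\sigma(g,k)\sigma(h,l)^{-1},$$
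and replaces $(k,j,l)$ by $(gk,mj,hl)$. So the map is $A^\sigma$-linear.

Assume that $A^\sigma$ has the Chevalley property and that $V$ and $W$ are semisimple. Then $\widetilde V\otimes\widetilde W$ is semisimple, hence so are $\widetilde{V\otimes W}$ and $V\otimes W$. The converse follows from $A=(A^\sigma)^{\sigma^{-1}}$.
\end{proof}

\section{Free products without the Chevalley property}\label{sec:counter}

\subsection{A non-semisimple tensor square}
For a Hopf algebra $A$, let $\Der(A,\C)$ be the space of linear forms $\xi$ on $A$ such that $\xi(ab)=\xi(a)\varepsilon(b)+\varepsilon(a)\xi(b)$. It is a Lie algebra for the bracket $[\xi,\eta]=\xi\eta-\eta\xi$. When $A=\Oo(G)$, it is the Lie algebra of $G$.

\begin{theorem}\label{thm:counter}
Let $A$ and $B$ be Hopf algebras. Assume that the Lie algebra $\Der(A,\C)$ is not abelian, and that $B$ has a character whose order is infinite or divisible by $3$. Then $A*B$ has a three-dimensional simple module $V$ such that $V\otimes V$ is not semisimple.
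\end{theorem}

\begin{proof}
Fix $\xi,\eta\in\Der(A,\C)$ with $[\xi,\eta]\neq 0$, a character $g$ of $B$ as in the statement, and a primitive cube root of unity $\omega$.

Let $V$ have basis $e_0,e_1,e_2$, indexed modulo $3$, and let $X_0,X_1,X_2$ be the dual basis. Define operators $x$, $y$, $t$ on $V$ by
$$x(v)=X_1(v)e_0,\qquad y(v)=X_2(v)e_0,\qquad t(e_i)=e_{i+1},$$
and let $q_j$ be the spectral projection of $t$ for the eigenvalue $\omega^j$. Since $x^2=xy=yx=y^2=0$, the formulas
$$a\longmapsto\varepsilon(a)1+\xi(a)x+\eta(a)y,\qquad b\longmapsto\sum_{j=0}^2g^j(b)q_j$$
define representations of $A$ and of $B$, and make $V$ an $A*B$-module. We denote by $\rho$ the representation of $A*B$ on $V\otimes V$, and by $R$ its image.

The equality $g^j=g^k$ implies $j\equiv k \pmod 3$. As distinct characters are linearly independent, there is $b_0\in B$ with $g^j(b_0)=\omega^j$ for $0\leq j\leq 4$. This element acts on $V$ as $t$. The operators $t^jxt^k$ exhaust the matrix units, so $V$ is simple.

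For $b\in B$ we have $\rho(b)=\sum_{j,k}g^{j+k}(b)\,q_j\otimes q_k$. This operator commutes with the flip of $V\otimes V$, and $\rho(b_0)=t\otimes t$. For $a\in A$ we have
\begin{equation}\label{eq:rho}
\begin{split}
\rho(a)={}&\varepsilon(a)1+\xi(a)(x\otimes 1+1\otimes x)+\eta(a)(y\otimes 1+1\otimes y)\\
&+\xi^2(a)\,x\otimes x+\eta^2(a)\,y\otimes y+(\xi\eta)(a)\,x\otimes y+(\eta\xi)(a)\,y\otimes x.
\end{split}
\end{equation}
Putting $w=x\otimes y-y\otimes x$, we can therefore write
\begin{equation}\label{eq:split}
\rho(a)=\rho_+(a)+\tfrac12[\xi,\eta](a)\,w,
\end{equation}
where $\rho_+(a)$ commutes with the flip. Let $Z\subset V\otimes V$ be the space of symmetric tensors. The operator $w$ vanishes on $Z$, and its image is the line $\C(e_0\otimes e_0)\subset Z$. Thus $Z$ is a submodule. The elements of $R$ that vanish on $Z$ and have their image in $Z$ form an ideal of square zero. To finish the proof, it is then enough to show that $w\in R$.

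Let $N$ be the space of linear forms $\psi$ on $V\otimes V$ such that the operator $m\mapsto\psi(m)\,e_0\otimes e_0$ belongs to $R$. It is stable under $\psi\mapsto\psi\circ r$, for $r\in R$. The forms $\xi$ and $\eta$ are linearly independent and vanish at $1$, so there are $a',a''\in\ker(\varepsilon)$ with
$$\xi(a')=\eta(a'')=1,\qquad \eta(a')=\xi(a'')=0.$$
Formula \eqref{eq:rho} gives
$$\rho(a')^2=2\,x\otimes x,\qquad \rho(a')\rho(a'')=x\otimes y+y\otimes x.$$
Hence $N$ contains $X_1\otimes X_1$ and $X_1\otimes X_2+X_2\otimes X_1$. Composing with the powers of $t\otimes t$, we see that $N$ contains every symmetric form. In particular it contains both $(X_0\otimes X_0)\circ\rho(a)$ and $(X_0\otimes X_0)\circ\rho_+(a)$, for any $a\in A$. Choosing $a$ with $[\xi,\eta](a)\neq 0$, we deduce from \eqref{eq:split} that $N$ contains
$$(X_0\otimes X_0)\circ w=X_1\otimes X_2-X_2\otimes X_1.$$
This says precisely that $w\in R$.
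\end{proof}

\begin{example}
Let $G$ be the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\neq 0$. Theorem \ref{thm:counter} applies to $\Oo(G)*\C[t^{\pm1}]$, which is a free product of two commutative Hopf algebras. It is the quotient of $\Oo(U_2^+)$ given by $u\mapsto\left(\begin{smallmatrix}at&bt\\0&t\end{smallmatrix}\right)$. With the operators of the proof, we find that
$$u_{11}\mapsto(1+x)t,\qquad u_{12}\mapsto yt,\qquad u_{21}\mapsto 0,\qquad u_{22}\mapsto t$$
defines a three-dimensional simple $\Oo(U_2^+)$-module whose tensor square is not semisimple.
\end{example}

\begin{remark}
In this example, the coefficients of $V$ and of $V^*$ generate a Hopf subalgebra of the finite dual. It is finitely generated and involutory, and its coradical is not a subalgebra. So the analogue of Question \ref{ques} for comodules over an involutory Hopf algebra has a negative answer too.
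\end{remark}

\subsection{Application to free quantum groups: proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:counter}, the Chevalley property fails for $\Oo({\rm SL}_2(\C))*\Oo({\rm SL}_2(\C))$. By Corollary \ref{cor:three}, it fails for $\Oo(U_2^+)$ and for $\Oo(O_2^+)*\Oo(O_2^+)$.

(1) For $n\geq 2$, the Hopf algebra $\Oo(U_2^+)$ is a quotient of $\Oo(U_n^+)$ by \eqref{eq:block}, so the property fails for $\Oo(U_n^+)$. It holds for $\Oo(U_1^+)$, which is commutative.

(2) By Corollary \ref{cor:cyclic}, the property fails for $\Oo(O_2^+)*\C\Z_2$, and this is a quotient of $\Oo(O_n^+)$ for $n\geq 3$. The case $n=1$ is clear.

For $n=2$, a change of basis identifies $\Oo(O_2^+)$ with $\mathcal B(E)$, where $E=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Writing $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for the matrix of generators, the relations say that $ad=da$, that $bc=cb$, that $ad+bc=1$, and that $a$ and $d$ anticommute with $b$ and $c$. Consequently any two monomials of even length commute. These monomials span the neutral component of the cocentral map onto $\C\Z_2$ that sends $a$, $d$ to the generator and $b$, $c$ to $0$. Proposition \ref{prop:cocentral} now shows that $\Oo(O_2^+)$ has the Chevalley property.

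(3) By \cite[Section 3]{bb}, we have $\Oo(S_4^+)\simeq\Oo({\rm SO}_3(\C))^\sigma$, where $\pi:\Oo({\rm SO}_3(\C))\to\C[\Z_2^2]$ is the restriction to the diagonal subgroup and $\sigma$ is a suitable $2$-cocycle on $\Z_2^2$. By Proposition \ref{prop:cocycle}, the Hopf algebra $\Oo(S_4^+)$ has the Chevalley property, and so do its quotients $\Oo(S_n^+)$, $n\leq 4$.

Now put $D=\Oo({\rm SO}_3(\C))*\C\Z_3$, and extend $\pi$ to $D$ by the counit on the second factor. The property fails for $D$ by Theorem \ref{thm:counter}, hence for $D^\sigma$ by Proposition \ref{prop:cocycle}. Twisting only rescales products of homogeneous elements, so $D^\sigma$ is generated by its Hopf subalgebras $\Oo({\rm SO}_3(\C))^\sigma$ and $\C\Z_3$. Both are quotients of $\Oo(S_4^+)$, the second one because $\Z_3\subset S_4$. Thus $D^\sigma$ is a quotient of $\Oo(S_4^+)*\Oo(S_4^+)$, and the property fails for this free product. By Corollary \ref{cor:cyclic} it fails for $\Oo(S_4^+)*\C\Z_2$, which is a quotient of $\Oo(S_n^+)$ for $n\geq 6$. \qed

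\section{An extension of Chevalley's theorem}\label{sec:positive}

We turn to Theorem \ref{thm:positive}. We will equip each simple module with an inner product minimizing a certain energy, and show that, in the tensor product of two such modules, the orthogonal complement of a submodule is a submodule.

\subsection{Generating operators}
We first describe the two types of Hopf algebras in Theorem \ref{thm:positive} in a uniform way.

\begin{lemma}\label{lemm:data}
Let $B$ be a finite-dimensional Kac algebra, or let $B=\Oo(G)$ with $G^0$ abelian. There exist a finite-dimensional Kac algebra $K$ which is a Hopf subalgebra of $B$, a finite set $\mathcal X$, and operators $\chi_V\in{\rm GL}(V)$, for $\chi\in\mathcal X$ and $V$ a $B$-module, with the following properties.
\begin{enumerate}
\item The operators $\chi_V$ commute with the action of $K$. Together with the image of $K$, they generate the image of $B$ in $\End(V)$.
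\item There is a finite family $(p_f)_{f\in F}$ of pairwise orthogonal self-adjoint idempotents of $K$ with sum $1$, and there are permutations $\chi\mapsto\chi^f$ of $\mathcal X$ and scalars $c(\chi,f,f')\in\C^*$, such that for all $B$-modules $V$, $W$,
$$\chi_{V\otimes W}=\sum_{f,f'\in F}c(\chi,f,f')\,\chi_Vp_f\otimes(\chi^f)_Wp_{f'}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a finite-dimensional Kac algebra, take $K=B$ and $\mathcal X=\emptyset$.

Let $B=\Oo(G)$ and $F=G/G^0$. Let $p_f$ be the characteristic function of the component $f$, and let $K=\Oo(F)$ be the span of the $p_f$. Choose a point $g_f$ in each component. We have $G^0\simeq(\C^*)^r\times\C^s$, with coordinates $z_j$ and $w_j$. The functions $z_j$, $\exp(w_j)$ and $\exp(\sqrt2\,w_j)$ are holomorphic homomorphisms $G^0\to\C^*$, and they separate points and tangent vectors. Let $\mathcal X$ be the set of their conjugates under $G$. It is finite, since $G^0$ is abelian, and it is permuted by the maps $\chi\mapsto\chi^f$, where $\chi^f(n)=\chi(g_fng_f^{-1})$.

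Extend each $\chi\in\mathcal X$ to a nowhere vanishing holomorphic function on $G$ by $\chi(ng_f)=\chi(n)$, for $n\in G^0$. If $g$ and $g'$ lie in the components $f$ and $f'$, then
\begin{equation}\label{eq:chi}
\chi(gg')=c(\chi,f,f')\,\chi(g)\chi^f(g'),\qquad\text{where}\quad c(\chi,f,f')=\chi(g_fg_{f'}g_{ff'}^{-1}).
\end{equation}

The action of a regular function on a $B$-module $V$ only depends on its jets, of some fixed order, at finitely many points of $G$. For a holomorphic function $h$, let $h_V$ be the action of any regular function having the same jets. Then $h\mapsto h_V$ is an algebra map, and this defines the invertible operators $\chi_V$. The same construction applies to $V\otimes W$ viewed as an $\Oo(G\times G)$-module, and $h_{V\otimes W}$ is the action of the function $(g,g')\mapsto h(gg')$. So (2) follows from \eqref{eq:chi}.

Finally, the functions $p_f$ and $\chi$ separate the points of $G$, and their differentials span each cotangent space. They therefore generate the algebra of jets of any given order at any finite set of points. This proves (1).
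\end{proof}

\subsection{Inner products}
Let $x$ and $y$ be Hermitian inner products on a finite-dimensional space $V$. There is a unique $y$-self-adjoint operator $\xi=\xi(x,y)$ such that
$$x(v,w)=y(e^{\xi}v,w),$$
and $\xi$ is $x$-self-adjoint as well. We put $d(x,y)^2=\Tr(\xi^2)$. For $g\in{\rm GL}(V)$, we write $y^g$ for the inner product $(v,w)\mapsto y(gv,gw)$. With adjoints taken with respect to $y$, we have $\xi(y^g,y)=\log(g^*g)$ and $g\log(g^*g)g^{-1}=\log(gg^*)$. We put
$$\tau_y(g)=\log(gg^*)-\log(g^*g).$$
This operator does not change when $g$ is multiplied by a nonzero scalar, and
\begin{equation}\label{eq:tauadd}
\tau_{y\otimes y'}(g\otimes g')=\tau_y(g)\otimes 1+1\otimes\tau_{y'}(g').
\end{equation}

The next two lemmas are standard facts about the symmetric space of inner products.

\begin{lemma}\label{lemm:variation}
Let $\alpha$ be $x$-self-adjoint and $\beta$ be $y$-self-adjoint. Put $x_s=x(e^{s\alpha}\,\cdot\,,\cdot)$ and $y_s=y(e^{s\beta}\,\cdot\,,\cdot)$. At $s=0$ we have
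$$\frac{d}{ds}\,d(x_s,y_s)^2=2\Tr\bigl(\xi(x,y)(\alpha-\beta)\bigr),\qquad \frac{d}{ds}\,d(y_s^g,y_s)^2=2\Tr\bigl(\tau_y(g)\beta\bigr).$$
\end{lemma}

\begin{proof}
Put $\xi=\xi(x,y)$. We have $e^{\xi(x_s,y_s)}=M_s$, where $M_s=e^{-s\beta}e^{\xi}e^{s\alpha}$. The derivative of $\Tr((\log M_s)^2)$ at $0$ is
$$2\Tr\bigl(\xi M_0^{-1}\dot M_0\bigr)=2\Tr\bigl(\xi(\alpha-e^{-\xi}\beta e^{\xi})\bigr)=2\Tr\bigl(\xi(\alpha-\beta)\bigr).$$
The second formula is the special case $x=y^g$, $\alpha=g^{-1}\beta g$.
\end{proof}

\begin{lemma}\label{lemm:convex}
Let $Z\subset V$ be a subspace, and denote by $P_y$ the $y$-orthogonal projection onto $Z$.
\begin{enumerate}
\item We have $\Tr(P_x\,\xi(x,y))\geq\Tr(P_y\,\xi(x,y))$, and equality implies $P_x=P_y$.
\item If $g\in{\rm GL}(V)$ satisfies $gZ=Z$, then $\Tr(P_y\,\tau_y(g))\geq 0$, and equality implies that $g$ commutes with $P_y$.
\end{enumerate}
\end{lemma}

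\begin{proof}
Put $\xi=\xi(x,y)$ and $y_s=y(e^{s\xi}\,\cdot\,,\cdot)$, so that $y_0=y$, $y_1=x$, and $\xi$ is self-adjoint for each $y_s$. Let $\varphi(s)$ be the logarithm of the Gram determinant, for $y_s$, of a fixed basis of $Z$. A change of basis only adds a constant to $\varphi$, so we may compute its derivatives at $s$ in a $y_s$-orthonormal basis. We find
$$\varphi'(s)=\Tr(P_{y_s}\xi),\qquad \varphi''(s)=\Tr\bigl(P_{y_s}\xi(1-P_{y_s})\xi\bigr).$$
The last expression is the squared Hilbert-Schmidt norm of $(1-P_{y_s})\xi P_{y_s}$. Hence $\varphi'(1)\geq\varphi'(0)$, and equality forces $\xi Z\subset Z$. In that case $e^\xi Z=Z$, so $Z$ has the same orthogonal complement for $x$ and for $y$. This proves (1).

For (2), apply (1) to $x=y^g$, for which $P_x=g^{-1}P_yg$.
\end{proof}

The involutivity of the antipode enters through the following observation.

\begin{lemma}\label{lemm:partial}
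Let $K$ be an involutory Hopf algebra, and let $V$, $W$ be $K$-modules. The two partial traces of a $K$-linear endomorphism $P$ of $V\otimes W$ are $K$-linear.
\end{lemma}

\begin{proof}
Let $a\in K$. Since $S^2=\id$, we have $S(a_{(2)})a_{(1)}=\varepsilon(a)1=a_{(2)}S(a_{(1)})$. Hence
$$(a\otimes 1)P=(1\otimes S(a_{(3)}))(a_{(1)}\otimes a_{(2)})P=(1\otimes S(a_{(3)}))P(a_{(1)}\otimes a_{(2)}).$$
The last operator has the same partial trace over $W$ as $P(a_{(1)}\otimes a_{(2)}S(a_{(3)}))=P(a\otimes 1)$. Similarly, the operator $(1\otimes a)P=(S(a_{(1)})\otimes 1)P(a_{(2)}\otimes a_{(3)})$ has the same partial trace over $V$ as $P(a_{(2)}S(a_{(1)})\otimes a_{(3)})=P(1\otimes a)$.
\end{proof}

\subsection{Harmonic inner products}
Consider finitely many Hopf algebras $A_1,\ldots,A_r$ as in Theorem \ref{thm:positive}, and let $K_i$ and $\mathcal X_i$ be attached to $A_i$ by Lemma \ref{lemm:data}. We call an inner product on a $K_i$-module $K_i$-unitary if it makes the action of $K_i$ a $*$-representation. Such inner products exist, because $K_i$ is a finite-dimensional $C^*$-algebra.

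\begin{proposition}\label{prop:harmonic}
Let $V$ be a simple module over $A_1*\cdots*A_r$. There exist an inner product $x$ and $K_i$-unitary inner products $y_i$ on $V$ such that the operators
$$\xi_i=\xi(x,y_i),\qquad \tau_i=\sum_{\chi\in\mathcal X_i}\tau_{y_i}(\chi_V)$$
satisfy
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^r\xi_i=0,\qquad\text{and}\qquad \Tr(\xi_i\beta)=\Tr(\tau_i\beta)\quad\text{for all $i$ and all }\beta\in\End_{K_i}(V).
\end{equation}
\end{proposition}

\begin{proof}
On the set of tuples $(x,y_1,\ldots,y_r)$ of inner products in which each $y_i$ is $K_i$-unitary, consider the continuous function
$$\mathcal E=\sum_{i=1}^r\Bigl(d(x,y_i)^2+\sum_{\chi\in\mathcal X_i}d(y_i^{\chi_V},y_i)^2\Bigr).$$
We first show that it attains its infimum. It is invariant under simultaneous rescaling, so we may fix a basis $(e_j)$ of $V$ and impose $\|e_1\|_x=1$.

On a set $\{\mathcal E\leq C\}$, the norms defined by $x$ and by $y_i$ are uniformly equivalent, and the operators $\chi_V$, $\chi\in\mathcal X_i$, have bounded norm for $y_i$. The norm for $y_i$ of an element of $K_i$ is at most its $C^*$-norm. By Lemma \ref{lemm:data} and Burnside's theorem, all these operators together generate $\End(V)$. So the norms for $x$ of the matrix units $E_{jk}$ are bounded on our set, say by $C'$. For $v=\sum_kv_ke_k$ we obtain
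$$|v_k|=\|E_{1k}v\|_x\leq C'\|v\|_x,\qquad \|e_j\|_x=\|E_{j1}e_1\|_x\leq C'.$$
Thus $x$, and with it each $y_i$, stays in a compact set of inner products. Being $K_i$-unitary is a closed condition, so $\mathcal E$ has a minimum.

We now apply Lemma \ref{lemm:variation} at a minimum. Varying $x$ gives $\Tr((\sum_i\xi_i)\alpha)=0$ for every $x$-self-adjoint $\alpha$, hence $\sum_i\xi_i=0$. If $\beta\in\End_{K_i}(V)$ is $y_i$-self-adjoint, then $y_i(e^{s\beta}\,\cdot\,,\cdot)$ is again $K_i$-unitary, and this variation gives $\Tr((\tau_i-\xi_i)\beta)=0$. The algebra $\End_{K_i}(V)$ is stable under the $y_i$-adjoint, so it is spanned by such elements $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $V$ and $W$ be simple $A$-modules and let $Z\subset V\otimes W$ be a submodule. We have to find a complementary submodule. Finitely many members $A_1,\ldots,A_r$ of the family already generate the image of $A$ in $\End(V\oplus W\oplus(V\otimes W))$. In particular $V$ and $W$ are simple over $A_1*\cdots*A_r$. Let $x,y_i,\xi_i,\tau_i$ and $x',y_i',\xi_i',\tau_i'$ be given by Proposition \ref{prop:harmonic}, for $V$ and for $W$ respectively.

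On $V\otimes W$ consider the inner products $X=x\otimes x'$ and $Y_i=y_i\otimes y_i'$, and the operators
$$\Xi_i=\xi(X,Y_i)=\xi_i\otimes 1+1\otimes\xi_i',\qquad T_i=\sum_{\chi\in\mathcal X_i}\tau_{Y_i}(\chi_{V\otimes W}).$$
By \eqref{eq:harmonic} we have $\sum_i\Xi_i=0$.

To compute $T_i$, we use the notation of Lemma \ref{lemm:data} for $A_i$. The subspaces $p_fV\otimes p_{f'}W$ are pairwise $Y_i$-orthogonal. Each is stable under $\chi_{V\otimes W}$, which acts on it as a scalar multiple of $\chi_V\otimes(\chi^f)_W$. So \eqref{eq:tauadd} gives
$$\tau_{Y_i}(\chi_{V\otimes W})=\tau_{y_i}(\chi_V)\otimes 1+\sum_fp_f\otimes\tau_{y_i'}\bigl((\chi^f)_W\bigr).$$
Since $\chi\mapsto\chi^f$ is a permutation, summing over $\chi$ yields $T_i=\tau_i\otimes 1+1\otimes\tau_i'$.

Let $P_X$ and $P_{Y_i}$ be the orthogonal projections onto $Z$. The coproduct of $K_i$ is a $*$-homomorphism, so $Y_i$ is $K_i$-unitary and $P_{Y_i}$ is $K_i$-linear. By Lemma \ref{lemm:partial}, the partial traces of $P_{Y_i}$ lie in $\End_{K_i}(V)$ and in $\End_{K_i}(W)$. Taking them as $\beta$ in \eqref{eq:harmonic}, we get $\Tr(P_{Y_i}\Xi_i)=\Tr(P_{Y_i}T_i)$. The subspace $Z$ is stable under the operators $\chi_{V\otimes W}$, so Lemma \ref{lemm:convex} now gives
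$$\Tr(P_X\Xi_i)\geq\Tr(P_{Y_i}\Xi_i)=\sum_{\chi\in\mathcal X_i}\Tr\bigl(P_{Y_i}\,\tau_{Y_i}(\chi_{V\otimes W})\bigr)\geq 0,$$
each term of the sum being nonnegative. The left-hand sides add up to $0$, hence all these inequalities are equalities. By Lemma \ref{lemm:convex} again, we have $P_X=P_{Y_i}$ for every $i$, and this projection commutes with each $\chi_{V\otimes W}$. It also commutes with each $K_i$. By Lemma \ref{lemm:data} it commutes with each $A_i$, and so with $A$. Its kernel is the required complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
If all the $G_i^0$ are abelian, Theorem \ref{thm:positive} applies. Otherwise we may assume that $G_1^0$ is not abelian and, passing to a quotient, that $r=2$. The Lie algebra of $G_1$ is then not abelian.

A complex linear algebraic group of positive dimension has an element of infinite order. So if $\dim G_2>0$, the Chevalley property fails by Theorem \ref{thm:counter}. If $G_2$ is finite, it contains $\Z_m$ for some $m\geq 2$, and $\Oo(G_1)*\C\Z_m$ is a quotient of $\Oo(G_1)*\Oo(G_2)$. By Corollary \ref{cor:cyclic}, it suffices to see that the property fails for $\Oo(G_1)^{*m}$. This Hopf algebra has the quotient $\Oo(G_1)*\Oo(G_1)$, which is covered by the previous case.
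\end{proof}

\begin{remark}
Theorem \ref{thm:positive} imposes no condition on the relations between the images of the $A_i$. It therefore applies to amalgamated free products and HNN extensions of finite quantum groups, and to all their quotient Hopf algebras.
\end{remark}

\end{document}
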